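\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hn}{\mathcal{H}_n}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Values of $L(1,\chi_D)$ beyond the random model]{Values of $L(1,\chi_D)$ over Function Fields beyond the Random Model, with Applications to Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd and let $\chi_D$ be the quadratic character attached to a monic square-free $D\in\F_q[T]$ of degree at most $n$. The random Euler product model predicts, uniformly in $q$, that $L(1,\chi_D)$ is at most $e^{\gamma}(\log_q n+\log_q\log_q n+O(1))$. We show that this prediction fails when $\log_q n\to\infty$ and $q\ge 3\ln\ln n$. For $q\ge\log_q n$ it is exceeded by a constant multiple of $\sqrt{\log_q n}$. Thus Lumley's conjecture on the maximum of $L(1,\chi_D)$ cannot hold uniformly in $q$, even over prime fields. The conjecture for fixed $q$ remains open. The proof constructs quadratic fields in which every prime splits up to a degree well beyond what the model allows. We deduce a limit on the range of the moment formula for $L(1,\chi_D)$, and $\Omega$-results for the least quadratic non-residue and for $h_DR_D$.
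\end{abstract}

\maketitle

\section{Introduction}
How large can the class number of a quadratic field be? By Dirichlet's formula this is a question about $L(1,\chi_d)$. Littlewood \cite{Lit} showed under GRH that $L(1,\chi_d)\le(2e^\gamma+o(1))\ln\ln|d|$. The finer predictions come from a model in which the values $\chi_d(p)$ are independent. On this basis Montgomery and Vaughan \cite{MV} conjectured that, for each $A>1$, only finitely many $d$ satisfy
\begin{equation}\label{MVconj}
L(1,\chi_d)>e^\gamma(\ln\ln|d|+A\ln\ln\ln|d|).
\end{equation}
Granville and Soundararajan \cite{GS} proved that the model is accurate far into the tail of the distribution.

We consider the same question over $\A=\F_q[T]$, where $q$ is any odd prime power. Throughout, $\log$ is the logarithm to base $q$, $\log_2=\log\log$, and $\ln$ is the natural logarithm. The letter $P$ denotes a monic irreducible polynomial, which we call a prime. \emph{Implied constants are absolute} unless a subscript says otherwise. Let $\hn$ be the set of monic square-free polynomials of degree $n$, and put $\chi_D=\left(\frac{D}{\cdot}\right)$. The model is
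\[
L(1,\X)=\prod_P\left(1-\frac{\X(P)}{|P|}\right)^{-1},\qquad |P|=q^{\deg P}.
\]
Here the $\X(P)$ are independent, and $\X(P)$ is $0$ with probability $1/(|P|+1)$ and is otherwise equally likely to be $1$ or $-1$.

For fixed $q\equiv1\pmod 4$, Lumley \cite{Lum} proved that the $z$-th moment of $L(1,\chi_D)$ over $\hn$ is asymptotic to that of $L(1,\X)$ for $|z|\le n/(260\log n\ln\log n)$. She also showed that
\[
e^\gamma(\log n+\log_2n)+O_q(1)\le\max_{D\in\hn}L(1,\chi_D)\le 2e^\gamma\log n+O_q(1),
\]
and proposed that the lower bound is the truth.

\begin{Con}[Lumley]\label{conj}
For large $n$ one has
\[\max_{D\in\hn}L(1,\chi_D)=e^\gamma(\log n+\log_2n)+O_q(1).\]
\end{Con}

Darbar \cite{Dar} later obtained the predicted frequency of $L(1,\chi_D)\ge e^\gamma\tau$ for $\tau\le\log n+\log_2n-\theta(n)$, with $\theta(n)\to\infty$ arbitrarily slowly. He also made the constant in Lumley's lower bound explicit, and his constant is bounded as $q$ varies. In fact the upper bound suggested by the model does not depend on $q$ at all.

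\begin{pro}\label{model}
There is an absolute constant $C$ such that, for all $q$ and all real $z\ge q^2$,
\begin{equation}\label{modelmom}
\mathbb{E}(L(1,\X)^z)\le\big(e^\gamma(\log z+C)\big)^z.
\end{equation}
Moreover, if $\log n\ge C+7$ then
\[
\mathbb{P}\big(L(1,\X)>e^\gamma(\log n+\log_2n+C+7)\big)\le q^{-2n}.
\]
\end{pro}

There are fewer than $2q^n$ monic polynomials of degree at most $n$, so the model predicts that none of them exceeds this value. Our main result shows that some do.

\begin{thm}\label{main}
Let $q$ be odd and $\log n\ge100$. Let $r$ be an integer with
\[3\le r\le\min\Big(q,\ \sqrt{\tfrac23\log n}-1\Big).\]
Then there is a monic square-free $D$ of even degree, with $n^{1/3}\le\deg D\le n$, such that
\[
L(1,\chi_D)\ge e^\gamma\Big(\log n+r\log\frac{eq}{r}-\log_2n-9\Big).
\]
\end{thm}

When $r=q$ is allowed, the second term equals $q/\ln q$. When $\log n\to\infty$ and $q$ exceeds every fixed power of $\log n$, the second term can be taken to be $(1+o(1))\sqrt{\frac23\log n}$. Very slow growth of $q$ is enough to overtake the predicted term $\log_2n$.

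\begin{cor}\label{false}
Fix $A\ge1$. Let $q$ and $n$ vary so that $\log n\to\infty$ and $q\ge(A+2)\ln\ln n$. Then there are $\nu\in[n^{1/3},n]$ and $D\in\mathcal{H}_\nu$ for which
\[
L(1,\chi_D)-e^\gamma(\log \nu+A\log_2\nu)\to\infty.
\]
\end{cor}

Thus neither Conjecture \ref{conj} nor the analogue of the conjecture on \eqref{MVconj} holds uniformly in $q$. These large values are also visible in the moments. The model's $z$-th moment is governed by events of probability about $q^{-n}$ only when $z$ has size $n\ln n$, but the moment formula can fail much earlier.

\begin{cor}\label{moments}
Let $\log n$ be large and $q\ge\log n$. Then there is $\nu\in[n^{1/3},n]$ such that, for $z=10\,\nu\sqrt{\ln\nu\,\ln q}$,
\[
\frac1{|\mathcal{H}_\nu|}\sum_{D\in\mathcal{H}_\nu}L(1,\chi_D)^z\ge q^{\nu}\,\mathbb{E}(L(1,\X)^z).
\]
\end{cor}

The cause is a long initial run of split primes. In the model, all primes of degree $K$ split with probability at most $2^{-\pi_q(K)}$, where $\pi_q(K)\asymp q^K/K$ is the number of such primes. One would therefore expect this to require $\deg D\gg q^K/(K\ln q)$.

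\begin{thm}\label{nonres}
Let $q$ be odd, $s\ge2$ and $K=\frac32s(s+1)-1$. There is a non-constant monic square-free $D$ of even degree with
\[\deg D\le60K\,(s+1)!\;q^{K-s}\]
such that $\chi_D(P)=1$ for every $P$ of degree at most $K$.
\end{thm}

For example, for every odd $q$ there is a $D$ of degree $O(q^6)$ for which all primes of degree at most $8$ split. The construction also contradicts independence when $q$ is fixed.

\begin{thm}\label{fixed}
Fix an odd $q$ and $s\ge2$. There are infinitely many monic square-free $D$ for which all primes in $s$ consecutive degrees split, each of these degrees being larger than $\big(1+\frac1{2s+2}\big)\log\deg D$.
\end{thm}

Examples for a single degree $k$ are classical. For even $k$ the polynomial $T^{q^{k/2}}+T$ takes only square values on $\F_{q^k}$. For odd $k$ so does $(T+T^{q^{(k-1)/2}})(T+T^{q^{(k+1)/2}})$, since its two factors take conjugate values. Such polynomials were used by Stepanov and \"Ozbudak \cite{SO}. We borrow this idea of pairing conjugate factors. We apply it to $s!$ factors which can be paired in $s$ different ways, one for each of $s$ degrees, and which are all constant on every smaller field.

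We do not settle Conjecture \ref{conj} for fixed $q$, and we do not improve the upper bound. Each extra split degree is worth a factor $q$ in $\deg D$, while the number of factors grows like $s!$. The construction therefore stops paying at $s\approx q$, and for fixed $q$ Theorem \ref{main} is weaker than Lumley's lower bound. We also prove nothing about odd degrees or about small values of $L(1,\chi_D)$.

\subsection{Applications}
For $D\in\mathcal{H}_{2g+2}$, let $h_D$ and $R_D$ be the class number and regulator of $\A[\sqrt D]$. Artin's formula \cite{Art} reads
\[L(1,\chi_D)=(q-1)q^{-g-1}h_DR_D,\]
and $h_DR_D$ is the number of rational points on the Jacobian of $y^2=D(x)$. Theorem \ref{main} gives the following at once.

\begin{cor}
Let $q,n,r$ be as in Theorem \ref{main}. There are $g$ with $n^{1/3}\le2g+2\le n$ and $D\in\mathcal{H}_{2g+2}$ such that
\[
h_DR_D\ge\frac{e^\gamma q^{g+1}}{q-1}\Big(\log n+r\log\frac{eq}r-\log_2n-9\Big).
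\]
\end{cor}

A monic $D$ of even degree gives two rational points at infinity, so Theorem \ref{nonres} has the following geometric form.

\begin{cor}
Let $q,s,K$ be as in Theorem \ref{nonres}. There is a double cover of $\mathbb{P}^1$ over $\F_q$, geometrically irreducible and of genus at most $30K(s+1)!\,q^{K-s}$, with exactly $2(q^k+1)$ points over $\F_{q^k}$ for every $k\le K$.
\end{cor}

Section \ref{prelim} collects standard facts and proves Proposition \ref{model}. Section \ref{squares} constructs polynomials whose values are squares in many extensions of $\F_q$. Section \ref{keysec} turns them into non-trivial characters and controls the remaining primes. The main results are deduced in Section \ref{omega}.

\section{Preliminaries}\label{prelim}
\subsection{Background for Function Fields}
The facts in this subsection can be found in \cite[Chapters 2--5 and 17]{Ros}. The prime number theorem takes the form
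\begin{equation}\label{PNT}
\sum_{j\mid k}j\,\pi_q(j)=q^k.
\end{equation}
Let $\eta_k$ be the quadratic character of $\F_{q^k}$, with $\eta_k(0)=0$. If $\alpha\in\F_{q^k}$ is a root of $P$, then $\eta_k(D(\alpha))=\chi_D(P)^{k/\deg P}$. Hence, for a non-constant monic square-free $D$,
\begin{equation}\label{logL}
\ln L(1,\chi_D)=\sum_{k\ge1}\frac{a_k(D)}{kq^k},\qquad\text{where } a_k(D)=\sum_{\alpha\in\F_{q^k}}\eta_k(D(\alpha)).
\end{equation}
The series converges because of Weil's bound \cite{Weil}, which for such $D$ states that
\begin{equation}\label{weil}
|a_k(D)|\le(\deg D-1)\,q^{k/2}.
\end{equation}
We shall also use $\ln K+\gamma\le\sum_{k\le K}1/k\le\ln K+\gamma+1/K$.

\subsection{Proof of Proposition \ref{model}}
Put $K=\lceil\log z\rceil$ and expand
\[\ln L(1,\X)=\sum_P\sum_{j\ge1}\frac{\X(P)^j}{j|P|^j}.\]
By \eqref{PNT}, the terms with $j\deg P\le K$ contribute at most $\sum_{k\le K}1/k$. The terms with $j\ge2$ and $j\deg P>K$ contribute $\ll\sum_{k>K}q^{-k/2}/k\ll1/K$. What is left is $S=\sum_{\deg P>K}\X(P)/|P|$. Independence and Fatou's lemma give
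\[
\mathbb{E}(e^{zS})\le\prod_{\deg P>K}\cosh\frac z{|P|}\le\exp\Big(\frac{z^2}2\sum_{k>K}\frac1{kq^k}\Big)\le e^{z/K}.
\]
Thus $\mathbb{E}(L(1,\X)^z)\le(e^\gamma Ke^{O(1/K)})^z$, which is \eqref{modelmom}.

Now let $z=n\ln n$, so that $\log z\le\log n+\log_2n+1$. Let $\tau=\log n+\log_2n+C+7$, which is at most $3\log n$. By Markov's inequality,
\[
\mathbb{P}(L(1,\X)>e^\gamma\tau)\le\Big(1-\frac6\tau\Big)^z\le\exp\Big(-\frac{2z}{\log n}\Big)=q^{-2n}.
\]
This proves the proposition. \qed

\section{Polynomials with square values in many extensions}\label{squares}
In this section and the next we fix integers $B\ge s\ge2$ and a set
\[E\subseteq\{B,B+1,\dots,2B-1\},\qquad |E|=s.\]
We put
\begin{equation}\label{params}
m=\sum_{b\in E}b,\qquad \ell=m+B-1,\qquad \K=\{1,\dots,\ell\}\cup\{m+b: b\in E\}.
\end{equation}
All of our theorems come from the following key result.

\begin{pro}\label{key}
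There is a monic square-free $D$ of even degree such that
\begin{enumerate}
\item $\chi_D(P)=1$ whenever $\deg P\in\K$;
\item $q^{\ell/2}<\deg D\le60\,\ell\,(s+1)!\,q^\ell$;
\item $\displaystyle\ln L(1,\chi_D)\ge\sum_{k\in\K}\frac1k-\frac3{10\ell}$.
\end{enumerate}
\end{pro}

We begin with the polynomial
\[
W(X_0,\dots,X_s)=\prod_{\substack{0\le i,j\le s\\ i\ne j}}\ \prod_{t=0}^{B-1}\big(X_i^{q^t}-X_j\big),
\]
which is symmetric and has coefficients in $\F_q$. Let $\Sigma$ be the set of the $s!$ orderings $\sigma=(b_1,\dots,b_s)$ of $E$. To $\sigma$ we attach the partial sums $p_i=b_1+\dots+b_i$, with $p_0=0$ and $p_s=m$, and the polynomial
\begin{equation}\label{Wsigma}
W_\sigma(T)=W(T^{q^{p_0}},\dots,T^{q^{p_s}})=\prod_{i\ne j}\prod_{t=0}^{B-1}\big(T^{q^{p_i+t}}-T^{q^{p_j}}\big).
\end{equation}
Consecutive $p_i$ differ by at least $B$. So the integers $p_i+t$ with $0\le i\le s$ and $0\le t<B$ are distinct, and the largest is $\ell$. In particular no factor in \eqref{Wsigma} is zero, and $W_\sigma$ has leading coefficient $\pm1$.

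\subsection{Basic properties of $W_\sigma$}
Let $\sigma_0$ be the increasing ordering of $E$, and write $W_0=W_{\sigma_0}$.

\begin{lem}\label{basic}
For every $\sigma\in\Sigma$:
\begin{enumerate}
\item $\deg W_\sigma\le\Delta:=3sq^\ell$;
\item $W_\sigma$ has a simple root, so it is not a $q$-th power and $W_\sigma'\neq0$;
\item $W_\sigma\ne W_0$ unless $\sigma=\sigma_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $q\ge3$, a sum of distinct powers of $q$ is at most $3/2$ times its largest term. Therefore
\[
\deg W_\sigma\le s\sum_{i,t}q^{p_i+t}+sB\sum_jq^{p_j}\le\tfrac32sq^\ell+\tfrac32sBq^m,
\]
and $B\le q^{B-1}$ gives the claim.

(2) Let $P$ have degree $\ell$. It divides the factor indexed by $(i,j,t)$ exactly when $\ell$ divides $p_i+t-p_j$. This integer is non-zero and lies in $[-m,\ell]$, and $m<\ell$. The only such factor is therefore the one with $(i,j,t)=(s,0,B-1)$. That factor is $T^{q^\ell}-T$, which is square-free.

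(3) For $i<j$, the factors indexed by $(i,j,t)$ and $(j,i,t)$ vanish at $T=0$ to orders $q^{p_i+t}$ and $q^{p_i}$ respectively. Thus
\[
\operatorname{ord}_{T=0}W_\sigma=\Big(B+\sum_{t=0}^{B-1}q^t\Big)\sum_{i=0}^{s-1}(s-i)q^{p_i}.
\]
The ordering $\sigma_0$ minimizes every $p_i$, and any other ordering has a strictly larger $p_i$ for some $i<s$. So this order is smallest for $\sigma_0$ alone.
\end{proof}

\subsection{The degrees $k\le\ell$}
\begin{lem}\label{small}
If $1\le k\le\ell$, then every $W_\sigma$ vanishes on $\F_{q^k}$.
\end{lem}

\begin{proof}
The factor indexed by $(i,j,t)$ vanishes on $\F_{q^k}$ if $k$ divides $p_i+t-p_j$. Consider the factors indexed by $(i,0,t)$ and $(0,i,t)$, with $i\ge1$. The absolute values of their differences fill the interval $[p_i-B+1,\,p_i+B-1]$. Consecutive $p_i$ differ by at most $2B-1$, and $p_1\le2B-1$. These intervals therefore contain every integer in $[B,\ell]$. This settles $k\ge B$. If $k<B$, then some multiple of $k$ lies in $[B,2B-1]\subseteq[B,\ell]$.
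\end{proof}

\subsection{The degrees $k=m+b$}
The next lemma uses the same cancellation that makes a determinant with two equal rows vanish.

\begin{lem}\label{pairing}
Let $b\in E$ and $k=m+b$. There is an involution $\sigma\mapsto\sigma^*$ of $\Sigma$ without fixed points such that, for every $\alpha\in\F_{q^k}$, the values $W_\sigma(\alpha)$ and $W_{\sigma^*}(\alpha)$ are conjugate over $\F_q$.
\end{lem}

\begin{proof}
Write $\sigma=(U,b,V)$, where $U$ and $V$ are possibly empty strings, and set $\sigma^*=(V,b,U)$. This is an involution. A fixed point would have $U=V$, which is impossible because the entries are distinct and $s\ge2$.

Suppose that $b$ is the $j$-th entry of $\sigma$. Adding $p_j$ to the partial sums of $\sigma^*$ gives
\[
p_j,\ p_{j+1},\ \dots,\ p_s,\ k+p_0,\ k+p_1,\ \dots,\ k+p_{j-1},
\]
where we used $p_s+b=k$. Modulo $k$ this is a rearrangement of $p_0,\dots,p_s$. Since $\alpha^{q^k}=\alpha$ and $W$ is symmetric with coefficients in $\F_q$, we obtain $W_{\sigma^*}(\alpha)^{q^{p_j}}=W_\sigma(\alpha)$.
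\end{proof}

Put $d=10\ell$, which is even and exceeds every element of $\K$. For a prime $f$ of degree $d$ define
\[
F_f(T)=\prod_{\sigma\in\Sigma}f(W_\sigma(T)).
\]
This is a monic polynomial of even degree at most $s!\,d\Delta$.

\begin{lem}\label{values}
Let $k<d$ and $\alpha\in\F_{q^k}$. Then $F_f(\alpha)\ne0$. If $k\in\K$, then $\eta_k(F_f(\alpha))=1$.
\end{lem}

\begin{proof}
The first claim holds because $f$ has no root in $\F_{q^k}$. If $k\le\ell$, Lemma \ref{small} gives $F_f(\alpha)=f(0)^{s!}$, which is a square. If $k=m+b$, Lemma \ref{pairing} groups the factors $f(W_\sigma(\alpha))$ into conjugate pairs. Conjugate elements have the same value of $\eta_k$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{keysec}
Two things remain. We must make sure that our polynomial is not a perfect square, and that the degrees outside $\K$ do not undo the gain. We achieve both by varying $f$.

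Write $N=s!$. Since $\ell\ge sB\ge s^2\ge4$, we have $N\le q^\ell$, $\Delta\le q^{2\ell}$ and $4d\le q^{2\ell}$. Hence
\begin{equation}\label{size}
4Nd\Delta\le q^{d/2}.
\end{equation}

\subsection{Most products $F_fF_g$ are not squares}
\begin{lem}\label{nonsquare}
There is a non-empty set $\mathcal{F}$ of primes of degree $d$ such that $F_fF_g$ is a square in $\A$ for a proportion at most $1/(2d^2)$ of the pairs $(f,g)\in\mathcal{F}^2$.
\end{lem}

\begin{proof}
Call $\theta\in\F_{q^d}$ good if $W_0'(\theta)\ne0$ and
\begin{equation}\label{good}
W_\sigma(\theta)\ne W_0(\theta)^{q^i}\quad\text{for all $\sigma\in\Sigma$ and $0\le i<d$ with $(\sigma,i)\ne(\sigma_0,0)$.}
\end{equation}
If \eqref{good} fails for some $i\le d/2$, then $\theta$ is a root of $W_\sigma-W_0^{q^i}$. If it fails for some $i>d/2$, then $\theta$ is a root of $W_\sigma^{q^{d-i}}-W_0$. By Lemma \ref{basic}, these polynomials and $W_0'$ are all non-zero and have degree at most $\Delta q^{d/2}$. So by \eqref{size} at most $Nd\Delta q^{d/2}\le q^d/4$ elements fail to be good.

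Let $\mathcal{F}$ be the set of minimal polynomials of the elements $W_0(\theta)$ with $\theta$ good. These have degree $d$, by \eqref{good} with $\sigma=\sigma_0$. A given $f$ arises only from roots of $f(W_0(T))$, of which there are at most $d\Delta$. Thus $|\mathcal{F}|\ge q^d/(2d\Delta)$.

Fix $f\in\mathcal{F}$ and a good $\theta$ from which it arises. Since $f$ is separable and $W_0'(\theta)\ne0$, the factor $f(W_0(T))$ has a simple root at $\theta$. By \eqref{good} no other factor of $F_f$ vanishes there. If $F_fF_g$ is a square, then $\theta$ must be a root of $F_g$. In that case $g$ is the minimal polynomial of one of the $N$ elements $W_\sigma(\theta)$. The proportion of such pairs is therefore at most
\[
\frac N{|\mathcal{F}|}\le\frac{2Nd\Delta}{q^d}\le\frac1{2q^{d/2}}\le\frac1{2d^2}.\qedhere
\]
\end{proof}

\subsection{Contribution of the degrees outside $\K$}
For $f,g\in\mathcal{F}$ put
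\[
R(f,g)=\sum_{\substack{k<d\\ k\notin\K}}\frac1{kq^k}\sum_{\alpha\in\F_{q^k}}\eta_k(F_f(\alpha))\,\eta_k(F_g(\alpha)).
\]
Clearly $|R(f,g)|\le d$. The mean of $R$ is non-negative, since
\[
\sum_{f,g\in\mathcal{F}}R(f,g)=\sum_{\substack{k<d\\ k\notin\K}}\frac1{kq^k}\sum_{\alpha\in\F_{q^k}}\Big(\sum_{f\in\mathcal{F}}\eta_k(F_f(\alpha))\Big)^2.
\]
By Lemma \ref{nonsquare}, the pairs for which $F_fF_g$ is a square contribute at most $1/(2d)$ to this mean, and they form at most half of all pairs. Hence there is a pair with $F_fF_g$ not a square and
\begin{equation}\label{R}
R(f,g)\ge-1/d.
\end{equation}

For this pair write $F_fF_g=DH^2$, with $D$ monic and square-free. Then $D\ne1$, the degree of $D$ is even, and
\begin{equation}\label{degD}
\deg D\le2Nd\Delta=60\,\ell\,s\cdot s!\,q^\ell.
\end{equation}
By Lemma \ref{values}, $H$ has no root in $\F_{q^k}$ for $k<d$. On these fields we thus have $\eta_k(D(\alpha))=\eta_k(F_f(\alpha))\eta_k(F_g(\alpha))$, and for $k\in\K$ this is identically $1$. This proves (1), and shows that $a_k(D)=q^k$ for $k\in\K$. Taking $k=\ell$ in \eqref{weil} gives the lower bound in (2), and the upper bound follows from \eqref{degD}.

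Finally, \eqref{size} and \eqref{degD} give $\deg D\le q^{d/2}/2$. So by \eqref{weil},
\[
\sum_{k\ge d}\frac{|a_k(D)|}{kq^k}\le\frac1{2d(1-q^{-1/2})}\le\frac2d.
\]
Inserting this and \eqref{R} into \eqref{logL} yields
\[
\ln L(1,\chi_D)\ge\sum_{k\in\K}\frac1k+R(f,g)-\frac2d\ge\sum_{k\in\K}\frac1k-\frac3d,
\]
which is (3). \qed

\section{$\Omega$-results: Proofs of Theorems \ref{main}, \ref{nonres} and \ref{fixed}}\label{omega}
\begin{proof}[Proof of Theorem \ref{main}]
Write $M=\log n$ and $u=\sqrt{2M/3}$, and let
\[\ell=\lfloor M-\log(60M\,r!)\rfloor.\]
As $r\le q$, we have $\log r!\le r$. As $r\le u-1$, we have $M-r\ge\frac32r^2+2u-\frac12$. For $M\ge100$ and $q\ge3$ we also have $2u-\frac12\ge\log(60M)+1$. It follows that
\[\ell\ge M-r-\log(60M)-1\ge\max\big(\tfrac32r^2,\tfrac23M\big).\]

Choose integers $B$ and $j$ with
\[\ell=rB+\tfrac12r(r-1)-1-j,\qquad 0\le j<r.\]
Then $rB>\ell-r^2/2\ge r^2$, so $B>r$. We may therefore apply Proposition \ref{key} with $s=r-1$ and
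\[E=\{B,B+1,\dots,B+r-1\}\setminus\{B+j\}.\]
The value of $\ell$ in \eqref{params} agrees with ours, and $\K=\{1,\dots,\ell+r\}\setminus\{\ell+1+j\}$. By part (2),
\[n^{1/3}\le q^{\ell/2}<\deg D\le60M\,r!\,q^\ell\le n.\]
By part (3), $\ln L(1,\chi_D)\ge\ln(\ell+r)+\gamma-13/(10\ell)$. Since $r/\ell\le2/9$ and $\log60<4$, we get
\[
e^{-\gamma}L(1,\chi_D)\ge\ell+r-2\ge M+r-\log r!-\log M-7.
\]
The inequality $r!\le e\sqrt r\,(r/e)^r$ gives $r-\log r!\ge r\log(eq/r)-2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{false}]
Let $M=\log n$ and $r=\min(q,\lfloor\sqrt{2M/3}\rfloor-1)$. Take $D$ from Theorem \ref{main} and put $\nu=\deg D$. Since $3\le r\le q$, we have
\[\log\frac{eq}r=1-\frac{\ln r-1}{\ln q}\ge\frac1{\ln r},\qquad\log M\le\frac{\ln M}{\ln r}.\]
As $M\le\ln n$, the hypothesis gives $r\ge(A+2)\ln M$ for large $M$. Using $\nu\le n$, we obtain
\[
e^{-\gamma}L(1,\chi_D)-\log\nu-A\log_2\nu\ge\frac{r-(A+1)\ln M}{\ln r}-9\ge\frac r{(A+2)\ln r}-9,
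\]
and this tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Keep the notation of the last proof, and put $\mu=\log\nu$, so that $M/3\le\mu\le M$. Now $q\ge M$, so $r=\lfloor\sqrt{2M/3}\rfloor-1\le\sqrt q$ and $\log M\le1$. For large $M$, Theorem \ref{main} gives
\[L(1,\chi_D)\ge e^\gamma(M+r/2-10)\ge e^\gamma(\mu+\sqrt\mu/3).\]
We have $z=10\nu\sqrt\mu\,\ln q$, and so $\log z=\mu+O(1)$. All terms in the moment are positive, and $|\mathcal{H}_\nu|\le q^\nu$. By \eqref{modelmom}, the ratio of the moment to $\mathbb{E}(L(1,\X)^z)$ is therefore at least
\[
q^{-\nu}\left(\frac{\mu+\sqrt\mu/3}{\mu+O(1)}\right)^z\ge q^{-\nu}\exp\Big(\frac z{4\sqrt\mu}\Big)\ge q^\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonres}]
Apply Proposition \ref{key} with $B=s$ and $E=\{s,\dots,2s-1\}$. Then $m=s(3s-1)/2$, so $\ell=K-s$ and $\K=\{1,\dots,K\}$. Parts (1) and (2) give the result.
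\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Apply Proposition \ref{key} with $E=\{2B-s,\dots,2B-1\}$, and let $B\to\infty$. Then $\ell=(2s+1)B+O_s(1)$. By part (2), $\deg D\to\infty$ and
\[\log\deg D\le(2s+1+o(1))B.\]
By part (1), all primes split in the $s$ consecutive degrees $m+b$ with $b\in E$. Each of these degrees equals $(2s+2)B+O_s(1)$. Since $\frac{2s+2}{2s+1}>1+\frac1{2s+2}$, the proof is complete.
\end{proof}

\end{document}
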